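\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.4in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\BM}{\mathrm{BM}}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{Ex}[Th]{Example}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}

\begin{document}

\title[Toric degenerations and real hypersurfaces in ruled varieties]{Toric degenerations and Betti numbers of real hypersurfaces in ruled varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
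Let $X$ be an $n$-dimensional smooth real projective variety with a real point, and let $D$ be a divisor on $X$. For $X=\PP^n$, the largest $i$-th Betti number of a smooth real hypersurface of degree $d$ is known to be asymptotic to $\beta_{i,n}d^n$ for some constant $\beta_{i,n}$. We prove that if $X$ is ruled over $\R$, for instance rational, then the corresponding maximum in $|dD|$ is $(\beta_{i,n}\vol(D)+o(1))d^n$, with the same constant. The main point is the upper bound, which we obtain by degenerating a quotient of two linear systems to monomials. For arbitrary $X$ we show that the validity of this formula is a birational invariant, and that these maxima detect bigness, which answers a question of Ancona. We also identify $\beta_{0,n}$ with the best constant in an inequality for real trigonometric polynomials.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $X$ be a smooth real projective variety of dimension $n\geq 2$ with a real point, and let $D$ be a divisor on $X$. We ask how large the Betti numbers of a real hypersurface in $|dD|$ can be as $d$ grows. For $X=\PP^n$ this is an asymptotic form of the first part of Hilbert's sixteenth problem. We show that for every ruled variety the answer is the answer for $\PP^n$ multiplied by the volume of $D$.

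Our tool is Kaveh's degeneration \cite{Kaveh}. It rescales local coordinates at one point so that sections converge to their initial monomials, and the exponents of these monomials fill out a Newton--Okounkov body. In \cite{Kaveh} this produces large toric open subsets in the symplectic category. Here we apply it to the part of a linear system that a given subsystem leaves unused. In this way a method for constructing hypersurfaces becomes a method for proving upper bounds.

We now state the results. Homology has coefficients in $\Z/2$. If $|D|$ has no base points, put
$$B_i(X,D)=\max\{b_i(Z(\R)) \mid Z\in |D| \text{ real and smooth}\}.$$
For general $D$ the members of $|D|$ may all be singular. We then take the maximum, over all real members, of the rank of the intersection pairing in degree $i$ on the regular real locus. This rank is at most $b_i(Z(\R))$, with equality if $Z$ is smooth, and the two definitions agree when $|D|$ has no base points (Section \ref{sec-prelim}). By Bihan \cite{Bihan1,Bihan2} the limits
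$$\beta_{i,n}=\lim_{d\to\infty} d^{-n}B_i(\PP^n,\OO(d)),\qquad 0\leq i\leq n-1,$$
exist. Their values are not known for $n\geq3$. For example, the published bounds for surfaces in $\PP^3$ are $3/8\leq\beta_{0,3}\leq 5/12$ and $3/4\leq \beta_{1,3}\leq 5/6$ (\cite{Bihan1,Brugalle}).

For a general pair $(X,D)$, Ancona \cite[Section 4.1]{Ancona} introduced the numbers
$$v_i(D)=\limsup_{d\to\infty}d^{-n}B_i(X,dD).$$
He asked what can be said about them, suggested that they may refine the volume
$\vol(D)=\lim_{d\to\infty} n!\,d^{-n}\dim H^0(X,dD)$, and asked whether they characterize big divisors.

We call $X$ \emph{ruled} if it is birational over $\R$ to a product $X'\times\PP^1$. This includes all varieties that are rational over $\R$, and projective bundles of positive relative dimension over any base. The following is our main result (see Theorem \ref{th-ruled}).

\begin{Th}\label{th-intro-ruled}
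If $X$ is ruled, then for every divisor $D$ and every $i$,
$$\lim_{d\to\infty}d^{-n}B_i(X,dD)=\beta_{i,n}\vol(D).$$
\end{Th}

Informally, \emph{a ruled variety offers no more and no less room for real topology than a projective space of the same volume.} In particular, on such a variety the numbers $v_i(D)$ carry no information beyond $\vol(D)$. For $n\geq3$ the same statement holds for sums of Betti numbers, and for the number of components diffeomorphic to a given closed manifold.

Theorem \ref{th-intro-ruled} is deduced from a result that holds for all varieties (see Theorem \ref{th-birational}).

\begin{Th}\label{th-intro-bir}
Suppose that $v_i(A)=\beta_{i,n}A^n$ for one ample divisor $A$ on $X$. Then the conclusion of Theorem \ref{th-intro-ruled} holds, for this $i$, for every divisor on every smooth projective variety birational to $X$ over $\R$.
\end{Th}

In Section \ref{sec-applications} we give two further consequences.
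\begin{itemize}
\item For every $X$ and $D$ we have $\beta_{i,n}\vol(D)\leq v_i(D)\leq\vol(D)$. Hence $v_i(D)>0$ if and only if $D$ is big. This answers Ancona's question on bigness.
\item Let $f$ be a real trigonometric polynomial with Newton polytope $K$ and with smooth zero set in $\R^n$. Then this zero set has at most $\beta_{0,n}\,n!\vol(K)$ compact components per period, and the constant is optimal. Thus any single trigonometric polynomial gives a lower bound for Hilbert's problem in $\PP^n$.
\end{itemize}

The idea of the upper bound is as follows. A hypersurface in a rational variety is birationally a hypersurface in $\PP^n$, but of much larger volume. We perturb its equation so that all of the surplus volume produces new real topology, at the best rate $\beta_{i,n}$ that $\PP^n$ allows. If the original hypersurface exceeded this rate, the perturbed one would exceed it too, which is impossible. There are three steps.
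\begin{itemize}
\item[(a)] Suppose a subsystem is cut out by vanishing along a divisor with a smooth real point. At that point the surplus degenerates to the monomials in a slice of a Newton--Okounkov body, and we patchwork there (Sections \ref{sec-toric}--\ref{sec-slice}).
\item[(b)] The base locus of a birational map may have components without real points, where (a) does not apply. We enlarge such a component to the base locus of a pencil, and deform the pencil so that its base locus becomes irreducible with a real point. The deformation has to be taken smaller and smaller as $d$ grows, so the estimates must be uniform in it (Sections \ref{sec-pencil} and \ref{sec-birational}).
\item[(c)] Every ruled variety is birational to a cone which is a degeneration of $\PP^n$ (Section \ref{sec-ruled}).
\end{itemize}

The closest earlier work is \cite{Ancona}, where it is shown that $v_i(D)>0$ for ample $D$, with an unspecified constant. Hypersurfaces with large Betti numbers in $\PP^n$ were constructed in \cite{IV,Bihan1,Brugalle,Arnal}, and in toric varieties in \cite{Bertrand}, all by Viro's patchworking \cite{Viro}. For toric varieties with their standard real structure, Theorem \ref{th-intro-ruled} can be obtained by patchworking alone. Our Section \ref{sec-toric} follows the idea of Bihan's proof that the limits $\beta_{i,n}$ exist. The rescaling in Section \ref{sec-monomials} is that of \cite[Sections 4 and 5]{Kaveh}. The slices in Section \ref{sec-slice} come from Lazarsfeld and Musta\c{t}\u{a} \cite{LM}. The simplex in Section \ref{sec-pencil} is the simplicial Newton--Okounkov body of Sepp\"anen and Anderson--K\"uronya--Lozovanu, recalled in \cite[Section 11]{Kaveh}. The degeneration in step (c) is classical. To our knowledge step (b), and the use of the surplus to prove an upper bound, are new.

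Two questions remain open. We do not determine the constants $\beta_{i,n}$. And although Theorem \ref{th-intro-ruled} extends to certain conic bundles (Example \ref{ex-conic}), we do not know whether it holds for all $X$ when $n\geq 3$.

\section{Preliminaries on the topology of real zero sets}\label{sec-prelim}
Varieties are integral, and varieties, divisors and sections are defined over $\R$. A variety $Y$ is \emph{real} if its smooth locus $Y_\reg$ has a real point. It is then geometrically integral, and $Y_\reg(\R)$ is Zariski dense. From now on $Y$ denotes a normal real projective variety of dimension $n\geq2$.

It is convenient to isolate the properties of Betti numbers that we use. Manifolds have no boundary and need not be compact.

\begin{Def}\label{def-count}
A \emph{count} is a diffeomorphism invariant $h$ of $(n-1)$-manifolds, with values in $\Z_{\geq0}\cup\{\infty\}$ and $h(\emptyset)=0$, such that:
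\begin{itemize}
\item[(1)] If $M_1,\dots,M_k$ are disjoint open subsets of $M$, then $h(M)\geq\sum_j h(M_j)$.
\item[(2)] $h(M)$ is the supremum of $h(M')$ over relatively compact open subsets $M'\subset M$.
\item[(3)] There is a constant $c$ such that $h(M)\leq h(M\setminus S)+c\dim H_c^*(S)$ whenever $M$ is semialgebraic and $S\subset M$ is closed and semialgebraic.
\end{itemize}
\end{Def}

Let $h_i(M)$ be the rank of the map $H_i(M)\to H_i^{\BM}(M)$ to Borel--Moore homology. Equivalently, it is the rank of the intersection pairing between $H_i(M)$ and $H_{n-1-i}(M)$. If $M$ is compact then $h_i(M)=b_i(M)$. If $M$ is open in a compact semialgebraic set $Z$, the map factors through $H_i(Z)$, so $h_i(M)\leq b_i(Z)$. For a closed connected $(n-1)$-manifold $\Sigma$, let $N_\Sigma(M)$ be the number of components of $M$ diffeomorphic to $\Sigma$.

\begin{Lem}
The invariants $h_i$ and $N_\Sigma$, and finite sums of them, are counts.
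\end{Lem}
\begin{proof}
For $h_i$, properties (1) and (2) follow from the description by the intersection pairing. For (3), the map defining $h_i(M\setminus S)$ is the composite
$$H_i(M\setminus S)\to H_i(M)\to H_i^{\BM}(M)\to H_i^{\BM}(M\setminus S).$$
The cokernel of the first arrow embeds in $H_i(M,M\setminus S)\cong H_c^{n-1-i}(S)$. The kernel of the last arrow is a quotient of $H_i^{\BM}(S)\cong H^i_c(S)^*$. So (3) holds with $c=2$. For $N_\Sigma$, (1) and (2) are clear, and at most $\dim H_c^0(S)$ compact components of $M$ meet $S$.
\end{proof}

Fix a count $h$. For a smooth section $f$ of a line bundle on an $n$-manifold $\Omega$, put
$$Z(f)=\{x\in\Omega\mid f(x)=0,\ df(x)\neq0\},\qquad h(f,\Omega)=h(Z(f)).$$

\begin{Lem}\label{lem-persist}
For $j=1,\dots,k$ let $f_j$ be a section on an $n$-manifold $\Omega_j$, with $h(f_j,\Omega_j)<\infty$. There are relatively compact open sets $O_j\subset\Omega_j$ with the following property. Let $g_t$ be sections on an $n$-manifold $\Omega$, and let $\phi_{j,t}\colon O_j\to\Omega$ be open embeddings whose images are disjoint for small $t>0$. Suppose that suitable nonzero constant multiples of $\phi_{j,t}^*g_t$ converge to $f_j$ in $C^1(O_j)$ as $t\to0$. Then for small $t>0$,
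$$h(g_t,\Omega)\geq\sum_j h(f_j,\Omega_j).$$
\end{Lem}
\begin{proof}
By (2), choose a relatively compact open set $M_j\subset Z(f_j)$ with $h(M_j)=h(f_j,\Omega_j)$. Let $O_j$ be a relatively compact neighborhood of its closure. By the implicit function theorem, the zeros of a section $C^1$-close to $f_j$ in a thin tube over $M_j$ are regular and form a graph over $M_j$. Hence $Z(g_t)$ contains disjoint open copies of $M_1,\dots,M_k$, and (1) applies.
\end{proof}

The next lemma is a variant of Milnor's bound \cite{Milnor}.

\begin{Lem}\label{lem-milnor}
Let $T\subset\A^N$ be a smooth closed subvariety of dimension $j$ with trivial tangent bundle. For every real polynomial $F$ of degree at most $d$, where $d\geq 1$, we have $\dim H_c^*(T(\R)\cap\{F=0\})\leq C_Td^j$.
\end{Lem}
\begin{proof}
Let $\rho=\|x\|^2+\langle a,x\rangle+a_0$, with $(a,a_0)$ close to $(0,1)$. The positive function $\rho^{d+1}/F^2$ is proper on the manifold $T'=T(\R)\setminus\{F=0\}$. Affine functions realize all $1$-jets, so by Sard's theorem it is a Morse function for general $(a,a_0)$. Its critical points are isolated solutions on $T$ of the $j$ equations
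$$(d+1)F\,\xi(\rho)=2\rho\,\xi(F),$$
where $\xi$ runs over an algebraic frame of the tangent bundle. These equations have degree $O(d)$, so B\'ezout's theorem bounds the number of critical points by $O(d^j)$. By Poincar\'e duality $\dim H_c^*(T')=\dim H_*(T')=O(d^j)$. We conclude with the long exact sequence of the open subset $T'\subset T(\R)$.
\end{proof}

\begin{Prop}\label{prop-remove}
Let $D$ be a Weil divisor on $Y$ and $U\subset Y_\reg$ a nonempty Zariski open set. There is a constant $C$ such that for all $d\geq1$ and $f\in H^0(Y,dD)$,
$$0\leq h(f,Y_\reg(\R))-h(f,U(\R))\leq Cd^{n-1},\qquad h(f,Y_\reg(\R))\leq Cd^n.$$
\end{Prop}
\begin{proof}
Choose a very ample divisor $H$ with $\OO(H-D)$ globally generated. Cover $Y_\reg$ by finitely many affine open sets with trivial tangent bundle, on each of which some $\theta\in H^0(Y,H-D)$ and some $\tau\in H^0(Y,H)$ have no zeros. On such a set the function $F=f\theta^d/\tau^d$ is given by a polynomial of degree $O(d)$. So is the sum $G$ of the squares of its derivatives along a frame.

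Partition $Y_\reg\setminus U$ into finitely many smooth affine varieties $T$ with trivial tangent bundles, each contained in one of these open sets. Then
$$Z(f)\cap T(\R)=\{F=0\}\setminus\{F^2+G=0\}.$$
We have $\dim T\leq n-1$, and $\dim H_c^*$ is subadditive over such partitions. So Lemma \ref{lem-milnor} gives $\dim H_c^*(Z(f)\setminus U(\R))=O(d^{n-1})$. The first claim follows from properties (1) and (3). For the second, partition all of $Y_\reg$ in the same way.
\end{proof}

For a subspace $V\subset H^0(Y,D)$ we put
$$B(V)=\max_{f\in V}h(f,Y_\reg(\R)),$$
and we write $B(D)$ when $V=H^0(Y,D)$. By Lemma \ref{lem-persist} the maximum is attained on an open subset of $V$. In particular, if $Y$ is smooth and $|D|$ has no base points, it is attained by a smooth hypersurface. For $h=h_i$ we get the number $B_i$ of the introduction.

We will often use the following consequence of Proposition \ref{prop-remove}. For subspaces $V_d\subset H^0(Y,dD)$, the number $B(V_d)$ changes by only $O(d^{n-1})$ if we compute it on a smaller Zariski open set or on another birational model. The same is true if we multiply $V_d$ by a fixed nonzero section, or by the $d$-th power of one.

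Finally, let
$$\beta=\beta(h)=\limsup_{d\to\infty}d^{-n}B(H^0(\PP^n,\OO(d)))<\infty.$$

\section{Laurent polynomials with exponents in an open set}\label{sec-toric}
We first show that the rate $\beta$ can be reached with exponents in any region.

\begin{Prop}\label{prop-toric}
Let $Q\subset\R^n$ be a bounded open set and let $\epsilon>0$. There is a compact set $Q'\subset Q$ such that, for all large $d$, some real Laurent polynomial $P$ with exponents in $dQ'$ satisfies
$$h(P,(\R^*)^n)\geq(\beta\, n!\vol(Q)-\epsilon)\,d^n.$$
\end{Prop}
\begin{proof}
Let $\epsilon'>0$. By Proposition \ref{prop-remove} there are an integer $m$ and a polynomial $F$ of degree at most $m$ such that
$$h(F,(\R^*)^n)\geq(\beta-\epsilon')\ell^n,\qquad\text{where }\ell=m+n+1.$$
The exponents of $x_1\cdots x_nF$ lie in the interior of $\ell$ times the standard simplex.

The hyperplanes $x_i\in\ell\Z$ and $x_i-x_j\in\ell\Z$ cut $\R^n$ into cells. Each cell $\sigma$ is the image of that simplex under an affine automorphism of $\Z^n$. A monomial change of variables therefore gives a Laurent polynomial $F_\sigma$, with exponents in the interior of $\sigma$, such that $h(F_\sigma,(\R^*)^n)=h(F,(\R^*)^n)$.

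Let $\varphi$ be a convex piecewise linear function on $\R$ whose set of break points is $\ell\Z$. The function
$$\mu(x)=\sum_i\varphi(x_i)+\sum_{i<j}\varphi(x_i-x_j)$$
is convex, and its domains of linearity are the cells. Write $\mu=\langle a_\sigma,\cdot\rangle+b_\sigma$ on $\sigma$.

Let $Q'\subset Q$ be a finite union of closed cubes with $\vol(Q\setminus Q')<\epsilon'$. Let $\sum c_\alpha x^\alpha$ be the sum of the $F_\sigma$ over all cells $\sigma\subset dQ'$, and put $P_t=\sum c_\alpha t^{\mu(\alpha)}x^\alpha$. For each such cell,
$$t^{-b_\sigma}P_t(t^{-a_\sigma}x)\longrightarrow F_\sigma(x)\qquad(t\to0),$$
where $t^{-a_\sigma}$ acts coordinatewise. The vectors $a_\sigma$ are distinct. So the maps $x\mapsto t^{-a_\sigma}x$ send any compact subset of $(\R^*)^n$ to disjoint sets when $t$ is small.

There are $(n!\vol(Q')+o(1))(d/\ell)^n$ cells in $dQ'$. By Lemma \ref{lem-persist} we may take $P=P_t$, with $\epsilon'$ and then $t$ small.
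\end{proof}

\begin{Rem}
Taking for $Q$ the open standard simplex shows that the upper limit defining $\beta$ is a limit. In particular $\beta(h_i)=\beta_{i,n}$.
\end{Rem}

\section{Degenerating a perturbation to monomials}\label{sec-monomials}
Let $A$ be a Cartier divisor on $Y$. Fix a point $y\in Y_\reg(\R)$, regular functions $u_1,\dots,u_n$ forming coordinates centered at $y$, and a trivialization of $\OO(A)$ near $y$. Sections then have Taylor series in $u$.

Fix $r\in\{1,2\}$ and write $|\alpha|_r=\alpha_1+\dots+\alpha_r$. Order $\Z_{\geq0}^n$ lexicographically by the sequence $(|\alpha|_r,\alpha_1,\dots,\alpha_n)$. For $r=1$ this is the usual lexicographic order. Let $v(s)$ be the least exponent in the Taylor series of a nonzero section $s$.

\begin{Prop}\label{prop-insert}
Let $k\geq1$, and let $f\in H^0(Y,A)$ have Taylor series in the ideal $(u_1,\dots,u_r)^k$. Let $P=\sum c_\alpha u^\alpha$ be a real polynomial. Suppose that each exponent $\alpha$ of $P$ satisfies $|\alpha|_r<k$ and equals $v(s_\alpha)$ for some $s_\alpha\in H^0(Y,A)$. Then
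$$B(A)\geq h(f,Y_\reg(\R)\setminus\{y\})+h(P,(\R^*)^n).$$
\end{Prop}
\begin{proof}
Normalize $s_\alpha$ so that $u^\alpha$ has coefficient $1$ in it. Let $R$ be an integer larger than all entries of all exponents of $P$. Define a vector $\gamma$ of positive integers by
$$\langle\gamma,\alpha\rangle=R^n|\alpha|_r+\sum_{j=1}^nR^{n-j}\alpha_j,$$
and put $N=R^nk-\frac12$. Comparing expansions in base $R$ gives the following, for every exponent $\alpha$ of $P$:
\begin{itemize}
\item $\langle\gamma,\alpha\rangle<\langle\gamma,\alpha'\rangle$ for every other exponent $\alpha'$ of $s_\alpha$;
\item $\langle\gamma,\alpha\rangle<N<\langle\gamma,\alpha'\rangle$ for every exponent $\alpha'$ of $f$.
\end{itemize}
For $t>0$ consider the section
$$f_t=f+\sum_\alpha c_\alpha\,t^{N-\langle\gamma,\alpha\rangle}s_\alpha .$$
By the second inequality, $f_t\to f$ as $t\to0$.

Let $\phi_t(\tilde u)$ be the point near $y$ with coordinates $u_j=t^{\gamma_j}\tilde u_j$. On any bounded set of $\tilde u$, the map $\phi_t$ is an open embedding for small $t$, and its image shrinks to $y$. The Taylor series converge absolutely near $y$. So the two inequalities give
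$$t^{-\langle\gamma,\alpha\rangle}s_\alpha\circ\phi_t\longrightarrow\tilde u^\alpha,\qquad t^{-N}f\circ\phi_t\longrightarrow0,$$
uniformly on bounded subsets of $\C^n$, and hence with all derivatives. Thus $t^{-N}f_t\circ\phi_t\to P$.

Now apply Lemma \ref{lem-persist} to $f_t$, using the inclusion of $Y_\reg(\R)\setminus\{y\}$ and the maps $\phi_t$.
\end{proof}

\section{A slice of the Newton--Okounkov body}\label{sec-slice}
In this section $r=1$. Let $A$ be a big Cartier divisor on $Y$, and put
$$\Gamma_d=v(H^0(Y,dA)\setminus\{0\}),\qquad\Delta=\overline{\bigcup_{d\geq1}\tfrac1d\Gamma_d}.$$
We use the following facts from \cite[Sections 1 and 2]{LM} and \cite[Theorem 1.6]{KK}.

\begin{Th}\label{th-NO}
We have $|\Gamma_d|=\dim H^0(Y,dA)$. The set $\Delta$ is a convex body with $n!\vol(\Delta)=\vol(A)$. If $Q'$ is a compact subset of the interior of $\Delta$, then $dQ'\cap\Z^n\subset\Gamma_d$ for all large $d$.
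\end{Th}

These facts are usually stated over $\C$. Passing to complex sections does not enlarge $\Gamma_d$, since its cardinality is the dimension in both cases.

\begin{Prop}\label{prop-lower}
For every Cartier divisor $A$ on $Y$ we have $B(dA)\geq(\beta\vol(A)-o(1))d^n$.
\end{Prop}
\begin{proof}
We may assume that $A$ is big. Apply Proposition \ref{prop-toric} to the interior of $\Delta$. By Theorem \ref{th-NO}, the exponents of the resulting polynomial lie in $\Gamma_d$ when $d$ is large. Now use Proposition \ref{prop-insert} with $f=0$ and $k$ large.
\end{proof}

The next statement says that the volume lost in passing to a subsystem can be spent at the rate $\beta$.

\begin{Prop}\label{prop-slice}
Let $A$ be ample and suppose $A\sim D+E$, where $D$ is a Weil divisor and $E$ is a prime divisor. Suppose that $E$ has a real point $y$ at which both $E$ and $Y$ are smooth. Then the limit $\vol(D)$ exists, and
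$$B(dA)\geq B(dD)+\beta\,(A^n-\vol(D))\,d^n-o(d^n).$$
\end{Prop}
\begin{proof}
Choose coordinates at $y$ in which $u_1$ is a local equation of $E$. Let $\sigma$ be the canonical section of $\OO(E)$. The first entry of $v(s)$ is the order of $s$ along $E$. Hence the nonzero sections in $\sigma^dH^0(Y,dD)$ are exactly the sections $s$ of $dA$ with $v(s)_1\geq d$.

Let $Q$ be the interior of $\Delta\cap\{x_1<1\}$. By Theorem \ref{th-NO},
$$\dim H^0(Y,dA)-\dim H^0(Y,dD)=|\{\alpha\in\Gamma_d\mid\alpha_1<d\}|=(\vol(Q)+o(1))d^n.$$
So $\vol(D)$ exists and $n!\vol(Q)=A^n-\vol(D)$.

Let $f_0\in H^0(Y,dD)$ attain $B(dD)$, and put $f=\sigma^df_0$. Applying Proposition \ref{prop-remove} to $U=Y_\reg\setminus E$ gives
$$h(f,Y_\reg(\R)\setminus\{y\})\geq B(dD)-O(d^{n-1}).$$
Take $P$ from Proposition \ref{prop-toric} for the set $Q$. For large $d$ its exponents lie in $\Gamma_d$ and satisfy $\alpha_1<d$. Proposition \ref{prop-insert} with $k=d$ finishes the proof.
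\end{proof}

\begin{Def}
We call $Y$ \emph{standard} (for the count $h$) if every Weil divisor $D$ on $Y$ satisfies
\begin{equation}\label{eq-standard}
\limsup_{d\to\infty}d^{-n}B(dD)\leq\beta\vol(D).
\end{equation}
\end{Def}

By Proposition \ref{prop-lower}, on a standard variety $d^{-n}B(dD)\to\beta\vol(D)$ for every Cartier divisor $D$.

\begin{Cor}\label{cor-one-ample}
If \eqref{eq-standard} holds for one ample divisor $A$, then $Y$ is standard.
\end{Cor}
\begin{proof}
Let $D$ be a Weil divisor and let $y\in Y_\reg(\R)$. For large $m$, the sections of $mA-D$ vanishing at $y$ generate the maximal ideal at $y$ and embed $Y_\reg\setminus\{y\}$. As $n\geq2$, Bertini's theorems \cite[Section 6]{Jouanolou} show that a general such section defines a prime divisor $E$ which is smooth at $y$. We can take the section to be real, because the real points of a vector space are Zariski dense.

Inequality \eqref{eq-standard} holds for $mA$. Proposition \ref{prop-slice}, applied to $mA\sim D+E$, then gives \eqref{eq-standard} for $D$.
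\end{proof}

We will need a version for incomplete linear systems. Let $W$ be a finite dimensional space of rational functions whose ratios generate the function field of $Y$. Let $X_W\subset\PP(W^*)$ be the closure of the image of $Y$, and let $Y_W$ be its normalization. Write $W^d$ for the span of the products of $d$ elements of $W$.

\begin{Cor}\label{cor-W}
If $\limsup d^{-n}B(W^d)\leq\beta\deg X_W$, then $Y_W$ is standard.
\end{Cor}
\begin{proof}
Let $A$ be the pull-back of the hyperplane class to $Y_W$. It is ample and $A^n=\deg X_W$. The ring $\bigoplus_dH^0(Y_W,dA)$ is finite over the coordinate ring $\bigoplus_dW^d$ of $X_W$, and has the same fraction field. So there are $k$ and $0\neq c\in W^k$ such that $c\,H^0(Y_W,dA)\subset W^{d+k}$ for all $d$. Hence $B(dA)\leq B(W^{d+k})+O(d^{n-1})$, and Corollary \ref{cor-one-ample} applies.
\end{proof}

\section{Deforming the base locus of a pencil}\label{sec-pencil}
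In this section and the next we assume $n\geq3$. The following proposition lets us blow up a locus some of whose components have no real points.

\begin{Prop}\label{prop-pencil}
Let $Y$ be standard, let $M$ be twice a very ample divisor, and let $y\in Y_\reg(\R)$. Let $p,q\in H^0(Y,M)$ be nonzero sections which vanish at $y$ and whose divisors have no common component. Then the normalization of the graph of $p/q$ in $Y\times\PP^1$ is standard.
\end{Prop}
\begin{proof}
Put $\delta=M^n$ and
$$W=p\,H^0(Y,M)+q\,H^0(Y,M)\subset H^0(Y,2M).$$
Then $X_W$ is the graph, in its Segre embedding. Since $\{p=q=0\}\times\PP^1$ has dimension at most $n-1$, the graph is the whole divisor $\{pb=qa\}$, where $(a:b)$ are coordinates on $\PP^1$. Its class is $M+H$, where $H$ is the class of a point of $\PP^1$. So
$$\deg X_W=(M+H)^{n+1}=(n+1)\delta.$$
As $Y$ is standard, $B(2dM)\leq(2^n\beta\delta+o(1))d^n$. By Corollary \ref{cor-W}, it is therefore enough to prove
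\begin{equation}\label{eq-pencil}
B(2dM)\geq B(W^d)+\beta\,(2^n-n-1)\,\delta\,d^n-o(d^n).
\end{equation}

\emph{Step 1: the deformation.} Let $\Lambda\subset H^0(Y,M)$ be the space of sections vanishing at $y$. It generates the maximal ideal at $y$ and embeds $Y\setminus\{y\}$. The singular locus of $Y$ has codimension at least $2$. So by Bertini's theorems, the tuples in some nonempty Zariski open set $\mathcal U\subset\Lambda^{n-1}$ cut out, transversally, a smooth geometrically irreducible curve in $Y_\reg$.

Fix a real tuple $(\sigma_1,\dots,\sigma_{n-1})\in\mathcal U$, and put
$$p_t=(1-t)p+t\sigma_1,\qquad q_t=(1-t)q+t\sigma_2.$$
Here we use $n\geq3$. The tuple $(p_t,q_t,\sigma_3,\dots,\sigma_{n-1})$ lies in $\mathcal U$ for $t=1$, hence for all but finitely many $t$. We consider only such real values of $t$, and denote the resulting curve by $C_t$. It passes through $y$.

In the embedding given by $M$, the curve $C_t$ has degree $\delta$, so its genus $g$ satisfies $2g\leq\delta^2$. By \cite{GLP}, hypersurfaces of degree $k\geq\delta$ cut out a complete linear system on any smooth irreducible projective curve of degree $\delta$. Together with the Riemann--Roch theorem this gives the following statement, whose bounds do not depend on $t$:
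\begin{itemize}
\item[($*$)] If $k\geq\delta$ and $0\leq e\leq k\delta-\delta^2$, then some $s\in H^0(Y,kM)$ restricts to a section on $C_t$ vanishing to order exactly $e$ at $y$.
\end{itemize}

\emph{Step 2: the available monomials.} Choose $\tau\in H^0(Y,M)$ with $\tau(y)\neq0$, and use it to trivialize $\OO(M)$ near $y$. Take as coordinates at $y$ the functions
$$u_1=p_t/\tau,\quad u_2=q_t/\tau,\quad u_j=\sigma_j/\tau\ \ (3\leq j\leq n-1),$$
together with a function $u_n$ that restricts to a local parameter on $C_t$. We use the order of Section \ref{sec-monomials} with $r=2$. A section $s$ as in ($*$) has $v(s)=(0,\dots,0,e)$.

Consider the open set
$$Q=\{x\in\R^n_{>0}\mid x_1+\dots+x_{n-1}+x_n/\delta<2,\ \ x_1+x_2<1\},$$
and let $Q'\subset Q$ be compact. For $\alpha\in dQ'\cap\Z^n$ put $k=2d-\alpha_1-\dots-\alpha_{n-1}$. Then $k\delta-\alpha_n\geq c\,d$, where $c>0$ depends only on $Q'$ and $\delta$. So for all $d$ beyond a bound independent of $t$, statement ($*$) applies with $e=\alpha_n$. It gives a section
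$$s_\alpha=p_t^{\alpha_1}q_t^{\alpha_2}\sigma_3^{\alpha_3}\cdots\sigma_{n-1}^{\alpha_{n-1}}\,s\in H^0(Y,2dM)$$
with $v(s_\alpha)=\alpha$. Moreover,
$$n!\vol(Q)=2^n\delta-n(n-1)\,\delta\int_1^2z(2-z)^{n-2}\,dz=(2^n-n-1)\,\delta.$$

\emph{Step 3: the perturbation.} Given $\epsilon>0$, take $Q'$ from Proposition \ref{prop-toric}. Let $d$ be large and let $P$ be the polynomial provided by that proposition. Let $f\in W^d$ attain $B(W^d)$, and write
$$f=\sum_{j=0}^ds_j\,p^jq^{d-j},\qquad s_j\in H^0(Y,dM).$$
The sections $f_t=\sum_js_j\,p_t^jq_t^{d-j}$ converge to $f$ as $t\to0$. By Lemma \ref{lem-persist} and Proposition \ref{prop-remove}, we can fix a small $t>0$, depending on $d$, such that
$$h(f_t,Y_\reg(\R)\setminus\{y\})\geq h(f,Y_\reg(\R)\setminus\{y\})\geq B(W^d)-Cd^{n-1}.$$
The constant $C$ does not depend on $d$ or $t$.

In the coordinates of Step 2, the Taylor series of $f_t$ lies in $(u_1,u_2)^d$. Each exponent $\alpha$ of $P$ satisfies $|\alpha|_2<d$ and equals $v(s_\alpha)$. Proposition \ref{prop-insert} now gives
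$$B(2dM)\geq B(W^d)-Cd^{n-1}+\big(\beta(2^n-n-1)\delta-\epsilon\big)d^n.$$
As $\epsilon$ was arbitrary, this proves \eqref{eq-pencil}.
\end{proof}

\section{Birational invariance}\label{sec-birational}
By a \emph{divisorial valuation} of the function field $\R(Y)$ we mean the order of vanishing along a prime divisor on some normal model. The divisor need not have real points. The residue field of such a valuation has transcendence degree $n-1$ over $\R$.

\begin{Lem}\label{lem-extract}
Let $Y$ be standard and let $\nu$ be a divisorial valuation of $\R(Y)$. There is a birational morphism $Y'\to Y$ such that $Y'$ is standard and the center of $\nu$ on $Y'$ is a divisor.
\end{Lem}
\begin{proof}
Let $\eta$ be the generic point of the center of $\nu$ on $Y$, and suppose that it has codimension at least $2$. By induction it is enough to find a standard $Y'\to Y$ on which the center has larger dimension.

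Let $\kappa$ be the algebraic closure of the residue field of $\eta$ inside the residue field of $\nu$. By comparing transcendence degrees, there is a function $\varphi$ with $\nu(\varphi)=0$ whose residue is not in $\kappa$. Write $\varphi=p_0/q_0$ with $p_0,q_0\in\OO_{Y,\eta}$, and put $k=\nu(p_0)=\nu(q_0)$. Then $k>0$, since otherwise $\varphi\in\OO_{Y,\eta}$.

Let $\mathfrak a\subset\OO_Y$ be the valuation ideal $\{\nu\geq k\}$. Its zero locus is the center of $\nu$. Choose $y\in Y_\reg(\R)$ outside the center. Choose $M$, twice a very ample divisor, such that $\mathfrak a\,\mathfrak m_y\otimes\OO(M)$ is generated by its space $\Lambda$ of global sections. Trivialize $\OO(M)$ at $\eta$, and pick $q\in\Lambda$ with $\nu(q)=k$.

The sections $p\in\Lambda$ for which the residue of $p/q$ lies in $\kappa$ form a linear subspace. This subspace is proper. Otherwise, since $\Lambda$ generates $\mathfrak a$ at $\eta$, the residues of $p_0/q$ and $q_0/q$ would lie in $\kappa$, and so would the residue of $\varphi$. The sections in $\Lambda$ vanishing on a given component of $\{q=0\}$ also form a proper subspace, because the base locus of $\Lambda$ has codimension at least $2$. Choose $p\in\Lambda$ outside these finitely many subspaces.

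By Proposition \ref{prop-pencil}, the normalized graph $Y'$ of $p/q$ is standard. The residue field of the center of $\nu$ on $Y'$ contains both the residue field of $\eta$ and the residue of $p/q$. The latter is transcendental over the former, so the dimension of the center has increased.
\end{proof}

\begin{Th}\label{th-birational}
Let $Y$ and $X$ be birational normal real projective varieties of dimension $n\geq3$. If $Y$ is standard, then so is $X$.
\end{Th}
\begin{proof}
Only finitely many prime divisors of $X$ have a center on $Y$ that is not a divisor. A valuation whose center on $Y$ is a divisor keeps this property on every normal $Y'$ with a birational morphism to $Y$. So by repeated use of Lemma \ref{lem-extract}, we may assume that every prime divisor of $X$ is also a divisor on $Y$.

Let $A$ be an ample Cartier divisor on $X$. Pull $A$ back to a common resolution and push it forward to a Weil divisor $D$ on $Y$. As spaces of rational functions,
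$$H^0(X,dA)=H^0(Y,dD).$$
The inclusion $\subset$ holds by construction. The inclusion $\supset$ holds because $X$ is normal and the conditions defining $H^0(Y,dD)$ include those along all prime divisors of $X$.

Hence $\vol(D)=A^n$, and $B(dA)=B(dD)+O(d^{n-1})$. So \eqref{eq-standard} holds for $A$, and $X$ is standard by Corollary \ref{cor-one-ample}.
\end{proof}

\begin{Rem}\label{rem-surfaces}
For $n=2$ and $h=h_0$ or $h_1$, every $Y$ is standard. Indeed, Harnack's curves give $\beta=1/2$. If $A$ is very ample, then $B(dA)$ is attained by a smooth curve in $Y_\reg$, of genus $g=\frac12A^2d^2+O(d)$. Such a curve has at most $g+1$ real components, so Corollary \ref{cor-one-ample} applies.
\end{Rem}

Theorem \ref{th-intro-bir} follows from Corollary \ref{cor-one-ample}, Theorem \ref{th-birational}, Remark \ref{rem-surfaces} and Proposition \ref{prop-lower}.

\section{A standard model of a ruled variety}\label{sec-ruled}
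It remains to find one standard model in each ruled birational class.

\begin{Prop}\label{prop-cone}
If $Y$ is ruled, then it is birational to a standard variety.
\end{Prop}
\begin{proof}
By the primitive element theorem, $Y$ is birational to $G\times\A^1$, where $G=\{g=0\}\subset\A^n$ is an irreducible hypersurface. Let $\delta=\deg g$. Denote the coordinates on $\A^n$ by $x$ and the coordinate on $\A^1$ by $w$.

Let $W$ be the space of functions on $G\times\A^1$ spanned by $w$ and the polynomials in $x$ of degree at most $\delta$. Its ratios generate the function field. The space $W^d$ is spanned by the monomials $x^\alpha w^j$ with $\alpha_1+\dots+\alpha_n+\delta j\leq\delta d$. Let $N(e)$ be the dimension of the space of polynomials in $x$ of degree at most $e$. Then
$$\dim W^d=\sum_{j=0}^d\big(N(\delta j)-N(\delta j-\delta)\big)=N(\delta d).$$
Hence $\deg X_W=\delta^n$.

Represent an element of $W^d$ by a linear combination $F(x,w)$ of these monomials. For $t\neq0$ the hypersurface $H_t=\{g(x)=tw\}\subset\R^{n+1}$ projects diffeomorphically onto $\R^n$. Under this projection, $F|_{H_t}$ becomes the polynomial $F(x,g(x)/t)$, which has degree at most $\delta d$.

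Let $\psi_s$ be the local flow of the vector field $\nabla g/\|\nabla g\|^2$, so that $g(\psi_s(x))=s$ for $x\in G_\reg(\R)$. On a relatively compact open subset of $G_\reg(\R)\times\R$, the map $(x,w)\mapsto(\psi_{tw}(x),w)$ is an open embedding into $H_t$ for small $t$. It converges smoothly to the inclusion as $t\to0$. By Lemma \ref{lem-persist},
$$h(F,G_\reg(\R)\times\R)\leq B(H^0(\PP^n,\OO(\delta d))).$$
Thus $\limsup d^{-n}B(W^d)\leq\beta\delta^n$, and $Y_W$ is standard by Corollary \ref{cor-W}.
\end{proof}

\begin{Th}\label{th-ruled}
Let $Y$ be a ruled normal real projective variety of dimension $n$. Let $h$ be any count if $n\geq3$, and let $h=h_0$ or $h_1$ if $n=2$. Then for every Cartier divisor $D$ on $Y$,
$$\lim_{d\to\infty}d^{-n}B(dD)=\beta(h)\vol(D).$$
\end{Th}
\begin{proof}
The variety $Y$ is standard, by Proposition \ref{prop-cone} and Theorem \ref{th-birational} if $n\geq3$, and by Remark \ref{rem-surfaces} if $n=2$. This is the upper bound. The lower bound is Proposition \ref{prop-lower}.
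\end{proof}

Theorem \ref{th-intro-ruled} is the case $h=h_i$.

\section{Two examples}\label{sec-examples}
\begin{Ex}\label{ex-sphere}
Let $Y\subset\PP^{n+1}$ be the quadric whose real locus is the sphere $S^n$, and let $D$ be a hyperplane section. Then $H^0(Y,dD)$ is the space of sums of spherical harmonics of degree at most $d$.

Stereographic projection turns these into forms of degree $2d$ on $\PP^n$, which vanish to order $d$ along
$$\{x_0=x_1^2+\dots+x_n^2=0\}.$$
Forgetting the vanishing condition gives only $v_i(D)\leq2^n\beta_{i,n}$. Theorem \ref{th-ruled} gives the exact value $v_i(D)=2\beta_{i,n}$.

This base locus has no real points, and neither has any small deformation of it. This is why, in Lemma \ref{lem-extract}, the center is first enlarged to the base locus of a pencil through a real point.
\end{Ex}

\begin{Ex}\label{ex-conic}
Let $Y$ be birational to a conic bundle $\{a^2+b^2=\varphi\}$, where $\varphi$ is a nonzero rational function on an arbitrary base of dimension $n-1\geq2$. We claim that $Y$ is standard, so that the conclusion of Theorem \ref{th-ruled} holds for $Y$.

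Let $\pi\colon Y'\to Y$ be the normalization of $Y$ in the field $\R(Y)(\sqrt\varphi)$, and let $m\in\{1,2\}$ be its degree. Since $\varphi=a^2+b^2$ is positive at a general real point of $Y$, all preimages of such a point are real. The conic has a rational point once $\sqrt\varphi$ is adjoined to the function field of the base. So $Y'$ is real and ruled, and hence standard.

Triangulate $Y(\R)$ compatibly with the branch locus, and remove the Zariski closure of the simplices of dimension less than $n$. We obtain a Zariski open set $U$ such that $\pi$ is a trivial $m$-sheeted covering over $U(\R)$. For an ample divisor $A$ on $Y$ it follows that
$$B(d\,\pi^*A)\geq m\,B(dA)-O(d^{n-1}).$$
Since $(\pi^*A)^n=mA^n$, inequality \eqref{eq-standard} holds for $A$. The claim follows from Corollary \ref{cor-one-ample}.
\end{Ex}

\section{Big divisors and trigonometric polynomials}\label{sec-applications}
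We use two known results. First, Itenberg and Viro \cite{IV} construct smooth real hypersurfaces of degree $d$ in $\PP^n$ whose Betti numbers $b_i$ are asymptotic to the Hodge numbers $h^{i,n-1-i}$. It follows that every $\beta_{i,n}$ is positive, and that the count $h_*=h_0+\dots+h_{n-1}$ has $\beta(h_*)\geq 1$. Second, if $A$ is ample on a smooth variety and $Z\in|dA|$ is smooth, then the Smith--Thom inequality gives
$$\sum_ib_i(Z(\R))\leq\sum_ib_i(Z(\C))=A^nd^n+O(d^{n-1})$$
(see \cite[Section 1.1]{Ancona}). In particular $\beta(h_*)=1$.

\begin{Cor}
Let $X$ be any smooth real projective variety of dimension $n\geq2$ with a real point. For every divisor $D$ and every $0\leq i\leq n-1$,
$$\beta_{i,n}\vol(D)\leq v_i(D)\leq\vol(D).$$
In particular, $D$ is big if and only if $v_i(D)>0$.
\end{Cor}
\begin{proof}
The first inequality is Proposition \ref{prop-lower}. By the Smith--Thom inequality and Corollary \ref{cor-one-ample}, $X$ is standard for the count $h_*$. Since $h_i\leq h_*$ and $\beta(h_*)=1$, this gives the second inequality.
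\end{proof}

Finally, let $K=-K$ be an $n$-dimensional lattice polytope. Let $\mathcal T(K)$ be the set of real valued functions
$$f(\theta)=\sum_{\alpha\in K\cap\Z^n}c_\alpha e^{\sqrt{-1}\langle\alpha,\theta\rangle}$$
for which $0$ is a regular value. For $f\in\mathcal T(K)$, let $N(f)$ be the number of compact components of $\{f=0\}\subset\R^n$, counted modulo translation by $2\pi\Z^n$.

\begin{Cor}
\begin{itemize}
\item[(1)] The largest $i$-th Betti number of the zero set in $(S^1)^n$ of a function in $\mathcal T(dK)$ is $(\beta_{i,n}\,n!\vol(K)+o(1))d^n$.
\item[(2)] Every $f\in\mathcal T(K)$ satisfies $N(f)\leq\beta_{0,n}\,n!\vol(K)$. No smaller constant works for all $K$.
\end{itemize}
\end{Cor}
\begin{proof}
Since $K=-K$, the involution $z\mapsto1/\bar z$ of $(\C^*)^n$ extends to the projective toric variety of $K$ and preserves its ample toric divisor $D$. This defines a normal real projective variety $Y$. It contains the product $U$ of $n$ copies of the circle $a^2+b^2=1$ as a Zariski open subset, so it is rational over $\R$.

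The space $H^0(Y,dD)$ consists of the real trigonometric polynomials with exponents in $dK$, and $D^n=n!\vol(K)$. A general element of this space has $0$ as a regular value on $U(\R)=(S^1)^n$. So (1) follows from Theorem \ref{th-ruled}, Proposition \ref{prop-remove} and Lemma \ref{lem-persist}.

For (2), the function $f(d\theta)$ lies in $\mathcal T(dK)$, and its zero set in $(S^1)^n$ has at least $d^nN(f)$ components. Letting $d\to\infty$ in (1) gives the inequality.

For optimality, take $f_d\in\mathcal T(dK)$ attaining the maximum in (1) for $i=0$. By Proposition \ref{prop-remove}, all but $O(d^{n-1})$ components of its zero set avoid the subtori $\{\theta_j=0\}$. These components lift to compact components in $\R^n$. Hence $N(f_d)/(n!\vol(dK))\to\beta_{0,n}$.
\end{proof}

\end{document}
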